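\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\la}{\mathsf{a}}
\newcommand{\lb}{\mathsf{b}}
\newcommand{\lee}{\mathsf{e}}
\newcommand{\lf}{\mathsf{f}}
\newcommand{\lo}{\mathsf{o}}
\newcommand{\clean}{\mathit{clean}}
\newcommand{\ready}{\mathit{ready}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}

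\title{Regular Separability of Branching Vector Addition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two tree languages are regular separable if some regular tree language contains one of them and misses the other. For word languages of vector addition systems with states (VASS) this property is decidable, and for tree languages of branching VASS disjointness has recently been proved decidable. We show that regular separability of branching VASS is nevertheless undecidable, even when one of the two languages is recognized by a fixed system with one counter. We also prove decidability in three cases: when one of the systems has integer counters, when both accept by coverability, and when both have one counter. This settles the problem for every combination of the three usual modes of acceptance.
\end{abstract}

\section{Introduction}

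This paper is about separability of languages of finite trees. A language $S$ \emph{separates} $K$ from $L$ if $K\subseteq S$ and $S\cap L=\emptyset$. For a class $\F$ of languages, the \emph{$\F$ separability problem} is to decide, given descriptions of $K$ and $L$, whether some member of $\F$ separates $K$ from $L$. Our main interest is in the class of regular tree languages. For this class the order of $K$ and $L$ is immaterial, and we speak of \emph{regular separability}.

The input languages come from \emph{branching vector addition systems with states} (BVASS). These are bottom-up tree automata with non-negative counters, which are added up at branching nodes and cannot be tested for zero. On unary trees, that is on words, BVASS are ordinary VASS, and BVASS of dimension one are one counter nets.

\paragraph{Motivation and context.}
Regular separability is undecidable for context-free languages~\cite{SW76,Hunt82}, and even for visibly pushdown ones~\cite{Kop16}. Czerwi\'nski and Lasota~\cite{CL19} proved it \textsc{PSpace}-complete for one counter nets, and undecidable once zero tests are allowed. They asked about VASS and, more generally, about the location of the decidability border.

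For counters without zero tests, a series of positive answers followed. The problem is decidable for VASS with integer counters~\cite{CCLP17} and for coverability languages~\cite{CLMMKS18}. It is decidable for an arbitrary VASS against a system of either of these kinds, or against a one counter net~\cite{CZ20}, and for B\"uchi VASS~\cite{BMZ23}. Finally, Keskin and Meyer~\cite{KM24} proved it decidable for two arbitrary VASS. See~\cite{OZ26} for recent work on bidirected systems.

BVASS are a natural next case. They arise in linguistics~\cite{Rambow94}, equational tree automata~\cite{VG05}, linear logic~\cite{GGS04} and logics on data trees~\cite{BMSS09}. Their reachability problem, open for some thirty years, was solved in 2026 by Bizi\`ere, Leroux and Sutre~\cite{BLS26b}, so disjointness of BVASS languages is decidable. Other tools carry over from VASS as well: runs are well-quasi-ordered and can be amalgamated, and reachability sets are sections of VASS reachability sets~\cite{BLS26a}. One might therefore expect the theorem of Keskin and Meyer to extend to trees. We are not aware of any earlier result on regular separability of BVASS, in any dimension.

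\paragraph{Our contribution.}
The main result is that this expectation is false. A \emph{subtree test} is the language of all trees that have a subtree in some given finite set.

\begin{theorem}\label{thm:undec}
Regular separability of BVASS languages is undecidable, in fact $\Sigma^0_1$-complete.

Moreover, there is a fixed BVASS $\D$, with one state and one counter, such that the following holds for every class $\F$ of regular languages containing all subtree tests. It is undecidable whether the language of a given BVASS of dimension $7$ is $\F$ separable from the language of $\D$. This is so whether $\D$ accepts by reachability or by coverability, and even if the two languages are promised to be disjoint.
\end{theorem}

Classes with decidable disjointness and undecidable regular separability were known before~\cite{Kop16,TZ19}. Here the phenomenon is produced by monotone counters alone.

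The proof rests on the observation that separability can express that \emph{some} branch of every run keeps its counters small. To show this property undecidable we simulate a machine with a growing budget, as in the undecidability proofs for boundedness of reset nets and lossy counter machines~\cite{DFS98,Mayr03}. Errors are punished by doubling the counters and splitting them between two children. Gadgets of this kind were used by Lazi\'c and Schmitz~\cite{LS15}. The obstacle is that a split need not be even: it may produce two wrong configurations whose average is the right one. We overcome it by keeping the right configurations on a parabola. If two distinct points average to a point of the parabola, then one of them lies below it, and we arrange that this defect cannot be repaired without a loss of budget. (Counters stored next to their squares serve a different purpose in~\cite{CO22}.)

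Our second result shows that the remaining combinations of acceptance modes are decidable.

\begin{theorem}\label{thm:modes}
\leavevmode
\begin{enumerate}
\item[(a)] Two coverability languages of BVASS are regular separable if and only if they are disjoint. In particular their regular separability is decidable.
\item[(b)] Regular separability of a BVASS language from an integer BVASS language is decidable.
\end{enumerate}
\end{theorem}

\begin{center}
\begin{tabular}{l|ccc}
 & reachability & coverability & integer\\\hline
reachability & undecidable & undecidable & decidable\\
coverability & & decidable & decidable\\
integer & & & decidable
\end{tabular}
\end{center}

Part (a) is a tree version of~\cite{CLMMKS18}. Part (b) extends the main theorems of~\cite{CCLP17,CZ20} to trees. The proof in~\cite{CZ20} uses the KLM decomposition of VASS. We keep its idea of reducing a dimension, but replace the decomposition by an argument with a well-quasi-order.

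Finally, the decidability theorem of~\cite{CL19} survives branching.

\begin{theorem}\label{thm:one}
Regular separability is decidable for two BVASS of dimension one.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:model} introduces the model. Theorem~\ref{thm:undec} is proved in Section~\ref{sec:undec}, the two parts of Theorem~\ref{thm:modes} in Sections~\ref{sec:cover} and~\ref{sec:int}, and Theorem~\ref{thm:one} in Section~\ref{sec:one}. Section~\ref{sec:final} collects further consequences and open questions.

\section{Branching VASS}\label{sec:model}

Trees are finite, ordered and labelled by a ranked alphabet. A \emph{context} $C$ is a tree with one hole. We write $C^k$ for its $k$-fold composition, and call the path from its root to the hole its \emph{spine}. An \emph{automaton} is a finite deterministic bottom-up tree automaton, and languages of automata are \emph{regular}.

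We use two elementary facts. First, if an automaton has $N$ states and $n$ is a positive multiple of $N!$, then
\begin{equation}\label{eq:pump}
\text{$C^k$ and $C^{k+n}$ act identically on its states, for all contexts $C$ and all $k\ge n$.}
\end{equation}
Second, if a finite union of languages is not regular separable from $L$, then the same holds for one of its members.

\paragraph{Syntax and semantics.}
A BVASS of dimension $d$ over $\Sigma$ consists of a finite set $Q$ of states, a final state $q_f$, and a finite set of \emph{rules} $(q_1\cdots q_k,a,z,q)$. Here $q,q_1,\dots,q_k\in Q$, the vector $z\in\Z^d$ is the \emph{effect}, and either $a\in\Sigma$ has rank $k$, or $a=\varepsilon$ and $k=1$.

A \emph{derivation} is a tree labelled by rules, in which a node with the above rule has state $q$ and has $k$ children with states $q_1,\dots,q_k$. The \emph{value} of a node is the sum of the effects in its subtree. Its state and value form its \emph{configuration}. A derivation is a \emph{run} if all values are in $\N^d$, and a run is \emph{accepting} if its root configuration is $(q_f,0)$. A derivation \emph{reads} the tree obtained by replacing each rule with its letter and contracting the $\varepsilon$-nodes. The language $L(\A)$ of a BVASS $\A$ consists of the trees read by accepting runs.

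\begin{example}\label{ex:dyck}
Take a binary letter $\lf$, unary letters $\lo,\la,\lb$ and a nullary letter $\lee$. The BVASS $\D$ has one state and one rule per letter. The effect is $+1$ for $\lb$, $-1$ for $\la$, and $0$ for the other letters. For $k\ge1$ let
\[
t_k=\la^{2k}\lb^k\lee ,
\]
written from the root down. Since $t_k$ has negative value, no run of $\D$ reads a tree with a subtree $t_k$. Yet $\{t_k\mid k\ge1\}$ is not regular separable from $L(\D)$: by~\eqref{eq:pump}, any automaton confuses $t_n$ with $\la^n\lb^n\lee$ for a suitable $n$.
\end{example}

\paragraph{Other modes of acceptance.}
The mode just defined is acceptance by \emph{reachability}. Under \emph{coverability}, every run with root state $q_f$ is accepting. In an \emph{integer BVASS}, every derivation with root configuration $(q_f,0)$ is accepting, whether or not it is a run.

Both modes reduce effectively to reachability. For coverability, add $\varepsilon$-rules that empty the counters above the old root. For integer BVASS, collect the increments and the decrements of each counter in two separate counters, and cancel them against each other above the old root.

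\begin{theorem}[\cite{BLS26b}]\label{thm:bls}
It is decidable whether a given BVASS has an accepting run.
\end{theorem}

In~\cite{BLS26b} this is stated for systems without states; states can be encoded in counters as usual. BVASS languages are effectively closed under intersection with regular languages, so one can test whether a given automaton is a separator. Enumerating automata gives:

\begin{corollary}\label{cor:re}
Regular separability of BVASS is semi-decidable, in all modes of acceptance.
\end{corollary}

\paragraph{Synchronized product.}
Let $\A$ and $\B$ have dimensions $d$ and $e$. Their \emph{synchronized product} $\V$ has dimension $d+e$, and its states are pairs of states. It has a rule for each pair of rules with the same letter of $\Sigma$. It also has a rule for each $\varepsilon$-rule of one system and each state of the other, which stays idle. A derivation of $\V$ projects to derivations of $\A$ and $\B$ reading the same tree, and every such pair arises in this way.

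Among the derivations of $\V$ whose root state is the pair of final states, let $K_\V$ contain those whose first projection is accepting, and $L_\V$ those whose second projection is accepting. Any modes of acceptance are allowed here. We view $K_\V$ and $L_\V$ as tree languages over the alphabet of rules. The next lemma adapts a trick from~\cite{CCLP17,CZ20}.

\begin{lemma}\label{lem:product}
The languages of $\A$ and $\B$ are regular separable if and only if $K_\V$ and $L_\V$ are.
\end{lemma}

\begin{proof}
Let $h$ be a map, defined on a regular language, that relabels nodes and contracts the nodes with certain unary labels. Images and preimages under $h$ preserve regularity. Hence, for $U$ contained in the domain of $h$, the languages $h(U)$ and $U'$ are regular separable if and only if $U$ and $h^{-1}(U')$ are.

Apply this first to the reading map $h$ on derivations of $\A$ with final root state, and to the set $U$ of accepting ones. The question becomes separability of $U$ and $h^{-1}(L(\B))$. Then apply it to the first projection $g$ on derivations of $\V$ with final root state. We have $h^{-1}(L(\B))=g(L_\V)$ and $g^{-1}(U)=K_\V$.
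\end{proof}

\section{Undecidability}\label{sec:undec}

In this section we prove Theorem~\ref{thm:undec}, for the BVASS $\D$ of Example~\ref{ex:dyck}. We pass from a two counter machine to a program with a budget, and from that program to a BVASS.

\paragraph{Register machines.}
A deterministic two counter machine can be stored in one register $x=2^i3^j5^t$, where $i,j$ are the counters and $t$ counts the steps~\cite{Minsky67}. This gives a \emph{register machine} $\M$, which has a finite set $P$ of states, an initial state $p_0$, and a partial function
\[
\delta\colon P\times\{0,\dots,5\}\to P\times\{5,\,10,\,15,\,5/2,\,5/3\}.
\]
If $\delta(p,x\bmod 6)=(p',\lambda)$, then $\lambda x$ is an integer and $(p,x)$ is followed by $(p',\lambda x)$. The machine starts in $(p_0,1)$ and halts when $\delta$ is undefined. Halting is $\Sigma^0_1$-complete. Note that $1<\lambda\le15$.

\paragraph{A program with a budget.}
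The program has the states $P\cup\{\clean,\ready\}$ and works on vectors $v=(x,y,z)\in\N^3$. The \emph{mass} of a vector is the sum $|v|$ of its entries. In the transitions below, $*$ stands for the number that leaves the mass unchanged. A transition is enabled only if its target vector is in $\N^3$.
\[
\begin{array}{lrcll}
\text{(step)} & (p,x,y,z)&\to&(p',\lambda x,\lambda^2y,*) & \text{if }\delta(p,x\bmod6)=(p',\lambda),\\
\text{(stop)} & (p,x,y,z)&\to&(\clean,x,y,z) & \text{if }p\in P\text{ and }x+y+z\le240\,y,\\
\text{(clean)} & (\clean,x,y,z)&\to&(\clean,x-1,y-2x+1,*),\\
\text{(test)} & (\clean,0,0,z)&\to&(\ready,0,0,z),\\
\text{(bonus)} & (\ready,0,0,z)&\to&(p_0,1,1,z-1).
\end{array}
\]
The bonus increases the mass by one, and all other transitions preserve it. Put
\[
\Phi(x,y,z)=y-x^2 .
\]
A step multiplies $\Phi$ by $\lambda^2$, while (stop) and (clean) preserve it.

\begin{lemma}\label{lem:nonhalt}
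If $\M$ does not halt, then for every $n\ge2$ the program can go from $(p_0,1,1,0)$ to $(\ready,0,0,n)$.
\end{lemma}

\begin{proof}
From $(p_0,1,1,n-2)$, make steps for as long as possible. We always have $y=x^2$, and $x$ increases. So eventually the next step would need mass $\lambda x+\lambda^2x^2>n$. Then $n<240x^2$, and (stop) is enabled. Cleaning $x$ times and testing leads to $(\ready,0,0,n)$. The bonus then leads to $(p_0,1,1,n-1)$, and the claim follows by induction on $n$.
\end{proof}

If $\M$ halts, the mass stays bounded, and it does so in a robust way.

\begin{lemma}\label{lem:trap}
If $\M$ halts, then there are $m\ge3$ and a set $X$ of program configurations such that:
\begin{enumerate}
\item[(a)] $X$ contains all configurations of mass below $m$, and its other members have mass $m$ and a state different from $\ready$;
\item[(b)] $X$ is closed under transitions;
\item[(c)] if $(p,v)\in X$ and $v_1+v_2=2v$ with $v_1,v_2\in\N^3$, then $(p,v_1)\in X$ or $(p,v_2)\in X$.
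\end{enumerate}
\end{lemma}

\begin{proof}
Choose $m$ larger than $240x^2$ for every register value $x$ in the computation of $\M$. Let $X$ consist of all configurations of mass below $m$, and of those configurations $(p,x,y,z)$ of mass $m$ for which
\begin{enumerate}
\item[(i)] $y<x^2$ and $p\ne\ready$, or
\item[(ii)] $y=x^2$ and $(p,x)$ occurs in the computation of $\M$.
\end{enumerate}
Condition (a) is clear.

For (b), the only way from mass below $m$ to mass $m$ is the bonus. It leads to $(p_0,1,1,m-2)$, which satisfies (ii). Under (i), neither (test) nor (bonus) is enabled, and the other transitions keep $\Phi$ negative. Under (ii), (stop) is disabled by the choice of $m$, and (step) preserves (ii).

For (c), we may assume that $|v_1|=|v_2|=|v|=m$, since otherwise one of $v_1,v_2$ has mass below $m$. Let $x$ and $x_1$ be the first entries of $v$ and $v_1$. Then
\[
\Phi(v_1)+\Phi(v_2)=2\Phi(v)-2(x_1-x)^2\le0 .
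\]
If $\Phi(v_1)$ or $\Phi(v_2)$ is negative, that vector satisfies (i). Otherwise $\Phi(v_1)=\Phi(v_2)=\Phi(v)=0$ and $x_1=x$. Together with the equality of masses this gives $v_1=v$.
\end{proof}

\paragraph{Simulation by a BVASS.}
We describe a BVASS $\A_\M$ from the root downwards. A unary rule that goes from $q$ to $q'$ and \emph{adds} $u$ is a rule $(q',a,-u,q)$, so the value of the child is the value of the parent plus $u$. Binary and nullary rules have effect $0$. Thus a binary rule splits the value between the two children, and a leaf must have value $0$.

The counters form two \emph{banks} of three counters each, and there is a seventh counter. The \emph{main states} are the pairs $(p,i)$, where $p$ is a state of the program and $i\in\{1,2\}$ names the \emph{active} bank. The other bank is \emph{passive}. There are three groups of rules.

\emph{Start.} From the final state, read $\lo$, add $(1,1,0)$ to bank $1$, and go to $(p_0,1)$.

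\emph{Gadgets.} A kind of transition, with fixed source $p$ and target $p'$, is given by a Presburger-definable relation $R\subseteq\N^3\times\N^3$ that increases the mass by a constant $g\in\{0,1\}$. By~\cite{GS66}, $R$ is effectively a finite union of sets
\[
(v_0,v_0')+\N(v_1,v_1')+\dots+\N(v_l,v_l').
\]
For each of these sets and each $i$ we introduce a fresh state, with the following rules.
\begin{itemize}
\item It is entered from $(p,i)$ by reading $\lo$, subtracting $v_0$ from bank $i$ and adding $2v_0'$ to bank $3-i$.
\item For $j=1,\dots,l$ it has a loop that reads $\lo$, subtracts $v_j$ from bank $i$ and adds $2v_j'$ to bank $3-i$.
\item It is left by a binary rule that reads $\lf$ and sends both children to $(p',3-i)$.
\end{itemize}

\emph{Exits.} From $(\ready,i)$, read $\la\la$ one or more times, each time moving one unit from the third counter of bank $i$ to the seventh counter. Then read $\lb$ any number of times, each time decrementing the seventh counter. Then read $\lee$.

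\medskip
Call a node \emph{main} if its state is main, and define its mass as the sum of all its counters. In an accepting run, the seventh counter is zero at all main nodes. So an exit from a main node of mass $k$ reads exactly $t_k$. It is possible if and only if $k\ge1$ and the whole mass lies in the third counter of the active bank.

Suppose that a main node holds $u$ in the active bank and $u'$ in the passive one, and that a gadget for $R$ follows. Just before the split, these banks hold
\begin{equation}\label{eq:gadget}
u-v\quad\text{and}\quad u'+2v',\qquad\text{for some $(v,v')\in R$ with $v\le u$.}
\end{equation}
Conversely, every such pair $(v,v')$ is realized by some gadget. The use of the gadget is \emph{exact} if $v=u$ and $u'=0$.

\begin{lemma}\label{lem:short}
If $\M$ halts, then there is $m$ such that every tree in $L(\A_\M)$ has one of $t_1,\dots,t_m$ as a subtree.
\end{lemma}

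\begin{proof}
Take $m$ and $X$ from Lemma~\ref{lem:trap}, and consider an accepting run. Call a main node \emph{doomed} if its mass is below $m$, or if its passive bank is empty and its program state and active bank form a member of $X$. A doomed node has mass at most $m$. The topmost main node has mass $2$, so it is doomed.

We claim that if a doomed node of mass $\mu$ is followed by a gadget, then one of the two main nodes below the gadget is doomed. We use the notation of~\eqref{eq:gadget}.

Suppose the use is exact. Then $(p,u)\in X$, so $(p',v')\in X$ by Lemma~\ref{lem:trap}(b). The two children have empty passive banks, and their active banks add up to $2v'$. By Lemma~\ref{lem:trap}(c), one of them is doomed.

Suppose it is not exact. Since $|v'|=|v|+g$, the mass before the split is
\[
|u|+|u'|+|v|+2g\;<\;2(\mu+g).
\]
So one of the children has mass below $\mu+g$. If $\mu<m$, then $\mu+g\le m$. If $\mu=m$, then $p\ne\ready$, so $g=0$. In both cases this child is doomed.

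As the run is finite, some doomed node is followed by an exit. This exit reads $t_k$ with $k\le m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Let $D$ and $D'$ be the reachability and coverability languages of $\D$, so $D\subseteq D'$. Every tree in $L(\A_\M)$ has a subtree $t_k$. Hence $L(\A_\M)$ is disjoint from $D'$.

If $\M$ halts, then by Lemma~\ref{lem:short} the subtree test for $\{t_1,\dots,t_m\}$ separates $L(\A_\M)$ from $D'$, and therefore from $D$.

Suppose that $\M$ does not halt. Consider any automaton, say with $N$ states, and put $n=(N+1)!$. Simulate the path of Lemma~\ref{lem:nonhalt} using exact gadgets, split evenly after each gadget, and exit on all branches at $(\ready,0,0,n)$. This is an accepting run. It reads a tree that consists of a top part over $\{\lf,\lo\}$ with copies of $t_n$ attached. Replacing every $t_n$ by $\la^n\lb^n\lee$ gives a tree in $D$. By~\eqref{eq:pump}, the automaton accepts both trees or neither. So no regular language separates $L(\A_\M)$ from $D$, or from $D'$.

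Thus, for either language of $\D$, $\F$ separability holds exactly when $\M$ halts. Membership in $\Sigma^0_1$ is Corollary~\ref{cor:re}.
\end{proof}

\section{Regular over-approximation of BVASS}\label{sec:cover}

In this section we prove Theorem~\ref{thm:modes}(a), by means of an approximation in the style of Karp and Miller~\cite{KM69}. It is used again in Section~\ref{sec:one}.

For $B\in\N$, the \emph{$B$-labelling} of a derivation is computed bottom-up, separately for each counter, with values in $\{0,\dots,B,\omega\}$. Add the labels of the children and the effect, with $\omega$ absorbing. If the result is negative, the labelling \emph{fails}. If the result exceeds $B$, replace it by $\omega$. An automaton can do this. For $\ell\in(\N\cup\{\omega\})^d$, write $\down\ell=\{v\in\N^d\mid v\le\ell\}$.

\begin{lemma}\label{lem:threshold}
For every BVASS there is $B$ with the following property. Suppose that the $B$-labelling of a derivation does not fail, and that the root has state $q$ and label $\ell$. Then for each $v\in\down\ell$ there is a run with root state $q$ and root value at least $v$.
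\end{lemma}

\begin{proof}
Let $U_q\subseteq\N^d$ be the downward closure of the set of root values of runs with root state $q$. By Dickson's lemma, $U_q$ is a finite union of sets $\down\ell$. Let $B$ bound the finite entries of these vectors $\ell$, for all $q$.

We show by induction that a node with state $q$ and label $\ell$ satisfies $\down\ell\subseteq U_q$. Let $\ell'\ge0$ be the sum of the effect and the labels of the children. Applying the rule to runs given by the induction hypothesis shows that $\down\ell'\subseteq U_q$. As $\down\ell'$ is directed, it is contained in one set $\down\ell''$ of the decomposition of $U_q$. Every entry of $\ell'$ above $B$ is $\omega$ in $\ell''$. Hence $\ell\le\ell''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modes}(a)]
Separable languages are disjoint. Conversely, let $\A$ and $\B$ have disjoint coverability languages, and take $B$ for their product $\V$. Let $R$ be the regular set of derivations of $\V$ whose $B$-labelling does not fail on the counters of $\A$. Finite labels equal true values, so $K_\V\subseteq R$.

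If some derivation in $L_\V$ belonged to $R$, its labelling would fail on no counter. By Lemma~\ref{lem:threshold}, $\V$ would have a run with final root state, contradicting disjointness. So $R$ is a separator, and Lemma~\ref{lem:product} applies. Disjointness is a coverability question for $\V$, which is decidable~\cite{VG05}.
\end{proof}

\section{Decision procedure for integer BVASS}\label{sec:int}

We now prove Theorem~\ref{thm:modes}(b). By Corollary~\ref{cor:re}, it is enough to give finite witnesses of non-separability.

We work with a BVASS $\A$ whose rules carry \emph{weights} in $\Z^e$. The weight $w(\cdot)$ of a run or a context is the sum of the weights of its rules. Weights put no restriction on runs.

\paragraph{Extensions of runs.}
Let $\rho$ be an accepting run. An \emph{extension} $\xi$ of $\rho$ assigns to each node $u$ a possibly empty context $C_u$, built from rules, whose hole and root both have the state of $u$. We require that inserting each $C_u$ directly above $u$ gives an accepting run $\rho\xi$. We also require that in $\rho\xi$, the values at $u$ and at the top of $C_u$ are at least the value of $u$ in $\rho$.

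The non-empty contexts $C_u$ are the \emph{loops} of $\xi$, and $w(\xi)$ is the sum of their weights. We write $\rho\sqsubseteq\rho\xi$. This relation is reflexive and transitive, and we put $\rho\up=\{\sigma\mid\rho\sqsubseteq\sigma\}$.

The order, its well-quasi-ordering and its amalgamation property come from~\cite{BLS26a}, which generalizes~\cite{Jancar90,Leroux12}. We include the short proofs for the form that we need.

\begin{lemma}\label{lem:wqo}
\leavevmode
\begin{enumerate}
\item[(a)] The relation $\sqsubseteq$ is a well-quasi-order on accepting runs. This remains true if each run has a fixed number of distinguished nodes, which must be mapped to their counterparts.
\item[(b)] Let $\xi_1,\xi_2$ be extensions of $\rho$, with contexts $C^1_u$ and $C^2_u$. Then the contexts $C^2_u[C^1_u]$ form an extension of $\rho$. The resulting run also arises from $\rho\xi_1$ by an extension with the same loops as $\xi_2$, and from $\rho\xi_2$ by one with the same loops as $\xi_1$.
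\end{enumerate}
\end{lemma}

\begin{proof}
(a) Label each node with its rule, its value, the values of its children, and the distinctions it carries. Compare rules and distinctions by equality, and values componentwise. A homeomorphic embedding of the labelled runs yields an extension, so Kruskal's theorem~\cite{Kruskal60} applies.

(b) Let $s^i_u\ge0$ and $t^i_u\ge0$ be the amounts by which the values at $u$ and at the top of $C^i_u$ in $\rho\xi_i$ exceed the value of $u$ in $\rho$. In the combined derivation:
\begin{itemize}
\item the value of $u$ is its value in $\rho$ plus $s^1_u+s^2_u$;
\item on the spine of $C^1_u$, the values are those in $\rho\xi_1$ plus $s^2_u$;
\item on the spine of $C^2_u$, the values are those in $\rho\xi_2$ plus $t^1_u$;
\item inside the loops, values off the spines are unchanged.
\end{itemize}
For the root $u$ we have $t^1_u=t^2_u=0$. All the claims follow.
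\end{proof}

We call the operation in (b) \emph{amalgamation}. It shows that finitely many runs in $\rho\up$ always have a common upper bound. It also shows that if $\rho\sqsubseteq\rho'$, then every extension of $\rho$ \emph{lifts} to an extension of $\rho'$ with the same loops.

Let $\Lambda(\rho)$ be the subgroup of $\Z^e$ generated by the weights of the extensions of $\rho$. We recall that every subgroup $\Lambda$ of $\Z^e$ equals $\bigcap_{m>0}(\Lambda+m\Z^e)$.

\begin{lemma}\label{lem:residue}
Let $x\in\Z^e$. Then $x-w(\rho)\in\Lambda(\rho)$ if and only if, for every $m>0$, some run in $\rho\up$ has weight congruent to $x$ modulo $m$. Consequently, it is semi-decidable whether for every $m>0$ some accepting run has weight congruent to $x$ modulo $m$.
\end{lemma}

\begin{proof}
If $x-w(\rho)=\sum_j\mu_jw(\xi_j)$, amalgamate $k_j\ge0$ copies of each $\xi_j$, where $k_j\equiv\mu_j\pmod m$. The converse follows from the fact just recalled.

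For the last claim, finitely many sets $\rho\up$ cover all accepting runs. So if the property holds, one of these sets serves for infinitely many $m$ of the form $k!$, and hence for all $m$. It therefore suffices to search for $\rho$, the $\xi_j$ and the $\mu_j$.
\end{proof}

\paragraph{Witnesses.}
Assume from now on that $\A$ has no $\varepsilon$-rules and that the weight of a rule depends only on its letter. Trees then have weights too. Let $Z$ be the set of all trees of weight $0$.

A \emph{witness} is an accepting run $\rho$ together with extensions $\xi_1,\dots,\xi_l$ of $\rho$ such that
\begin{enumerate}
\item[(W1)] $w(\rho)$ is an integer combination of $w(\xi_1),\dots,w(\xi_l)$, and
\item[(W2)] the monoid generated by the weights of all loops of $\xi_1,\dots,\xi_l$ is a group.
\end{enumerate}
Existence of a witness is clearly semi-decidable.

\begin{proposition}\label{prop:witness}
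$L(\A)$ and $Z$ are not regular separable if and only if there is a witness.
\end{proposition}

This implies Theorem~\ref{thm:modes}(b). Indeed, let $\V$ be the product of a BVASS and an integer BVASS. Then $K_\V$ is the language of a BVASS in which every rule of $\V$ reads itself. Use the effects on the integer counters as weights. Now $L_\V$ is the intersection of $Z$ with a regular language that contains $K_\V$. So $K_\V$ is regular separable from $L_\V$ exactly when it is regular separable from $Z$.

\begin{proof}[Proof of the ``if'' direction]
Take a witness, and let $\Delta$ be the group in (W2). Consider any automaton, with $n$ as in~\eqref{eq:pump}. Write $-w(\rho)=\sum_j\mu_jw(\xi_j)$, and choose $k_j\ge n$ with $k_j\equiv\mu_j\pmod n$. Amalgamate $k_1$ copies of $\xi_1$, then $k_2$ copies of $\xi_2$, and so on. The resulting run reads a tree $t\in L(\A)$ with
\[
w(t)=\sum_j(k_j-\mu_j)\,w(\xi_j)\in n\Delta .
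\]
Each loop $C$ of $\xi_j$ occurs in $t$ as a block $C^{k_j}$. By (W2), $-w(t)=n\sum_C\lambda_Cw(C)$ with all $\lambda_C\in\N$. Increase the exponent of each block by $n\lambda_C$. This gives a tree in $Z$, which by~\eqref{eq:pump} the automaton cannot distinguish from $t$.
\end{proof}

\begin{proof}[Proof of the ``only if'' direction]
Say that a tree language is \emph{confined} to a subspace $V\subseteq\Q^e$ if the weights of all subtrees of its members lie in finitely many cosets of $V$. Choose a regular language $H$ and a subspace $V$ of least possible dimension such that $L(\A)\cap H$ is confined to $V$ and is not regular separable from $Z$. We may assume that $H$ is recognized by an automaton with one accepting state. Replace $\A$ by its product with this automaton. A witness for the product projects to a witness for $\A$.

By Lemma~\ref{lem:wqo}(a), there is a run $\rho$ such that the language $K$ read by the runs in $\rho\up$ is not regular separable from $Z$. For every $m$, the trees of weight divisible by $m$ form a regular superset of $Z$, which must meet $K$. So $w(\rho)\in\Lambda(\rho)$ by Lemma~\ref{lem:residue}.

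Let $\Gamma\subseteq\Q^e$ be the convex cone generated by the weights of all loops of all extensions of runs in $\rho\up$. If $C$ is such a loop, amalgamation produces, for every $k$, two subtrees whose weights differ by $k\,w(C)$. By confinement $w(C)\in V$. Thus $\Gamma\subseteq V$.

\medskip\noindent\emph{Case 1: $\Gamma=V$.}
Then finitely many loops generate $V$ as a cone. By amalgamation and lifting, there is a single run $\rho'\in\rho\up$ with finitely many extensions that have all of these among their loops. Add to them the lifts of finitely many extensions of $\rho$ whose weights generate $\Lambda(\rho)$. Since $w(\rho')\in\Lambda(\rho)$, condition (W1) holds for $\rho'$.

The weights of all the chosen loops lie in $V$ and generate it as a cone. So for each such weight $g$, the monoid in (W2) contains $-kg$ for some $k\ge1$, and hence contains $-g$. We have found a witness.

\medskip\noindent\emph{Case 2: $\Gamma\ne V$.}
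We derive a contradiction. There is a real linear form $\varphi$ that is non-negative on $\Gamma$ and does not vanish on all of $V$. It may be irrational. Let $\Omega$ be the set of numbers $\varphi(w(s))$, where $s$ is a subtree of a run in $\rho\up$, or the possibly empty context between a node of such a run and one of its descendants. We claim that
\begin{equation}\label{eq:finite}
\Omega\cap(-\infty,B]\text{ is finite for every }B .
\end{equation}

Take an infinite sequence of elements of $\Omega$. Distinguish the one or two nodes that define each of them, and apply Lemma~\ref{lem:wqo}(a). We find that some later element minus an earlier one is a sum of numbers $\varphi(w(C))$, for loops $C$ of an extension of a run in $\rho\up$. Each summand is non-negative and belongs to $\Omega$.

In particular $\Omega$ has no infinite decreasing sequence. So it is bounded from below, and its positive elements are all at least some $\eta>0$. If~\eqref{eq:finite} failed, there would be an infinite strictly increasing sequence in $\Omega$ inside an interval shorter than $\eta$. But a positive difference of the above form is at least $\eta$. This proves~\eqref{eq:finite}.

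Let $c\ge0$ be such that $\Omega\subseteq[-c,\infty)$ and $\varphi(w(a))\ge-c$ for all letters $a$. Let $r$ be the largest rank, and fix $B>(r+1)c$. Label the nodes of an arbitrary tree bottom-up by
\[
\pi(u)=\min\Big(B,\ \varphi(w(a))+\sum_{u'\text{ child of }u}\pi(u')\Big),
\]
where $a$ is the letter at $u$. Call $u$ \emph{capped} if $\pi(u)=B$. The number $\pi(u)$ never exceeds $\varphi(w(s))$, where $s$ is the subtree at $u$.

In a tree of $K$, every node $u$ satisfies one of the following:
\begin{enumerate}
\item[(i)] its subtree $s$ has no capped node, and $\pi(u)=\varphi(w(s))$;
\item[(ii)] $\pi(u)=B+\varphi(w(C))$, where $C$ is the context between $u$ and some capped node of its subtree.
\end{enumerate}
This is an immediate induction, except when two children of $u$ satisfy (ii). In that case the sum defining $\pi(u)$ is at least $2B-(r+1)c>B$, so $u$ is capped and satisfies (ii) with the empty context.

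By~\eqref{eq:finite}, the labels of trees in $K$ come from a finite set. Consider the automaton that computes $\pi$ and rejects when a label leaves this set. Among the trees it does not reject, let $R$ contain those with a positive root label, and $H'$ those with no capped node. Both sets are regular, and $R\cap Z=\emptyset$. A tree of $K$ with a capped node has root label at least $B-c>0$. Therefore $K\subseteq R\cup H'$, and so $K\cap H'$ is not regular separable from $Z$.

On subtrees of trees in $H'$, the function $\varphi\circ w$ takes finitely many values. Hence $L(\A)\cap H'$ is confined to $\{v\in V\mid\varphi(v)=0\}$. This contradicts the minimality of $V$.
\end{proof}

\section{Decision procedure in dimension one}\label{sec:one}

In this section we prove Theorem~\ref{thm:one}. Let $\V$ be the product of two BVASS of dimension one, with states $Q$ and final state $q_f$. Let $W\ge1$ bound the absolute values of the entries of its effects. Note that going from a node of a run to a child increases each counter by at most $W$. By Corollary~\ref{cor:re} and Lemma~\ref{lem:product}, it suffices to semi-decide that $K_\V$ and $L_\V$ are not regular separable.

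We rely on the following result, in which $P^*$ is the set of finite sums of vectors from $P$.

\begin{theorem}[\cite{BHLS25}, see also~\cite{BLS26a}]\label{thm:semilin}
For a BVASS of dimension at most two, the set of root configurations of runs is a computable finite union of sets $\{q\}\times(b+P^*)$ with $P$ finite.
\end{theorem}

Let $E\subseteq Q\times\N^2$ be this set for $\V$. We call the sets $\{q\}\times(b+P^*)$ its \emph{components}, and the vectors in $P$ their \emph{periods}.

\paragraph{Approximation.}
We adapt the $n$-approximation of~\cite{CL19}. Two natural numbers are \emph{$n$-equivalent} if they are equal, or if both are at least $n$ and they are congruent modulo $n$. An \emph{$n$-run} is a derivation whose nodes are labelled by vectors in $\N^2$, subject to the following condition. At each node, the sum of the effect and the labels of the children is in $\N^2$ and is coordinatewise $n$-equivalent to the label of the node. Where these two numbers differ, we say that the counter \emph{jumps}.

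Let $J_n\subseteq Q\times\N^2$ contain the root states and labels of $n$-runs, and put $J=\bigcap_nJ_n$. If $n$ divides $n'$, then every $n'$-run is an $n$-run. In this section, ``$n$ is large'' means that $n$ is a multiple of a suitable number.

If a counter is at least $n$ at some node of an $n$-run, we may add $n$ to it on the path from this node to the root. The result is again an $n$-run. We call this \emph{raising}.

For non-empty $I\subseteq\{1,2\}$, let $J^I$ be the set of all $(q,v)\in Q\times\Z^2$ with the following property: for every $n$, adding sufficiently big multiples of $n$ to the coordinates in $I$ gives a member of $J_n$. We write $J^1$, $J^2$ and $J^{12}$.

\begin{lemma}\label{lem:approx}
\leavevmode
\begin{enumerate}
\item[(a)] $K_\V$ and $L_\V$ are not regular separable if and only if $(q_f,0,0)\in J$.
\item[(b)] For every $n$, if $n'$ is large, then each member of $J_{n'}$ has an $n$-run in which the second counter does not jump.
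\item[(c)] $J\setminus E\subseteq J^I$ for every non-empty $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a BVASS of dimension one, the set in Theorem~\ref{thm:semilin} is ultimately periodic in each state. For large $n$ it is thus closed under $n$-equivalence, so that
\[
\text{$n$-runs have the same root configurations as runs.}\tag{$*$}
\]
Moreover, $n$-equivalence has finite index, so a counter that is allowed to jump can be handled by finitely many states.

(a) Suppose $(q_f,0,0)\notin J_n$. The derivations whose first counter can be labelled as in an $n$-run, with root label $0$, form a regular language separating $K_\V$ from $L_\V$. Conversely, let $(q_f,0,0)\in J$, and consider any automaton. Apply $(*)$ to the product of the automaton with $\V$, restricted to either counter. We obtain a member of $K_\V$ and a member of $L_\V$ on which the automaton reaches the same state.

(b) Store the $n$-equivalence class of the first counter in the state, and apply $(*)$.

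(c) Let $c\in J\setminus E$ and fix $n$. Store one counter in the state, allowing only values below $n$, and apply $(*)$. We see that for large $n'$, in every $n'$-run of $c$ this counter is somewhere at least $n$. This holds for both counters. View such a run as an $n$-run, and raise the counters in $I$.
\end{proof}

It remains to show that $J$ is recursively enumerable. We treat $J^{12}$ first, then $J^1$ and $J^2$, and then $J$.

\paragraph{Two large counters.}
Call a component \emph{full} if the sum of its periods is positive in both coordinates.

\begin{lemma}\label{lem:two}
\leavevmode
\begin{enumerate}
\item[(a)] Every state that occurs in $J$ occurs in $E$.
\item[(b)] $J^{12}$ is the union of the sets $\{q\}\times(b+P^*-P^*)$ over all full components.
\item[(c)] Fix $m$, and let $n$ be large. Let $(q,x,y)\in J_n$ with $x,y\ge n$, and let $y'\equiv y\pmod n$. Then $(q,x',y')\in J^{12}$ for some $x'\equiv x\pmod m$.
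\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$. Store the value modulo $m$ in the state, and take $B$ from Lemma~\ref{lem:threshold} for this system. Let $n>B$ be a multiple of $m$. By induction, each entry of the $B$-labelling of an $n$-run is either $\omega$ or equal to the corresponding entry of the label in the $n$-run. So the $B$-labelling does not fail, which gives (a).

If $(q,v)\in J_n$ with $v\ge(n,n)$, then the root has $B$-label $(\omega,\omega)$. So $E$ contains vectors with state $q$ that are congruent to $v$ modulo $m$ and arbitrarily big in both coordinates. It follows that
\begin{equation}\label{eq:full}
\text{$v$ is congruent modulo $m$ to a vector of a full component with state $q$.}
\end{equation}

For (b), let $(q,v)\in J^{12}$. By~\eqref{eq:full}, one full component serves for infinitely many $m=k!$, so $v-b$ is in the group $P^*-P^*$. Conversely, adding a big multiple of $n$ times the sum of the periods moves any vector of $b+P^*-P^*$ into $b+P^*$.

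For (c), let $s=(s_1,s_2)$ denote the sum of the periods of a full component. Apply~\eqref{eq:full} with a modulus that is divisible by $ms_2$ for all full components. Then add an integer multiple of $ms$ to the vector obtained, so that its second coordinate becomes $y'$.
\end{proof}

\paragraph{One large counter.}
An \emph{outline} is a finite tree labelled by triples in $Q\times\Z\times\N$, with a non-empty set of \emph{marked} leaves, such that:
\begin{itemize}
\item the label of each inner node is obtained from those of its children by a rule of $\V$;
\item each inner node has a marked leaf below it;
\item the labels of unmarked leaves are in $E$.
\end{itemize}
It is an \emph{$X$-outline} if the labels of its marked leaves are in $X$. Put $E_n=\{(q,x,y)\in E\mid x\ge n\}$. We need two observations.

\begin{enumerate}
\item[(O1)] Say that $(q,x,y)$ is \emph{$n$-high} if $(q,x',y)\in J_n$ for some $x'\ge n$ congruent to $x$ modulo $n$. If all marked leaves of an outline are $n$-high, then so are all its inner nodes. Indeed, each inner node has an $n$-high child, whose first counter can jump as high as needed.

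\item[(O2)] If $(q,x,y)\in J^1$, then for every $n$ there is an $E_n$-outline with root $(q,x',y)$, where $x'\equiv x\pmod n$. Indeed, take an $n$-run given by Lemma~\ref{lem:approx}(b). Mark the lowest nodes at which the first counter is at least $n$. Turn them into leaves, and do the same with the topmost nodes that have no marked node in their subtree. No jump occurs strictly below these leaves. Now recompute the first coordinates without jumps.
\end{enumerate}

Let $E^h$ be the union of the components that have a period $(p,0)$ with $p>0$. Then $E^h\subseteq J^1$. On $E_n\setminus E^h$, the second coordinate tends to infinity uniformly with $n$.

\begin{lemma}\label{lem:onelarge}
The sets $J^1$ and $J^2$ are recursively enumerable.
\end{lemma}

\begin{proof}
By symmetry we consider only $J^1$. The \emph{shadow} of $(q,x,y)$ is $(q,y)$. We define inductively a set $G\subseteq Q\times\N$.

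A pair is \emph{usable} if it is in $G$ or is the shadow of a member of $E$. Write $(q,y)\rightsquigarrow(q',y')$ if, ignoring the first counter, some rule produces $(q,y)$ from one child $(q',y')$ and usable other children. The pair $(q,y)$ is \emph{pumpable} if $(q,y)\rightsquigarrow^+(q,y+\delta)$ for some $\delta>0$. The set $G$ is the least one containing
\begin{enumerate}
\item[(G1)] the shadows of members of $E^h$,
\item[(G2)] every pair with a $\rightsquigarrow$-step into $G$, and
\item[(G3)] every pumpable pair that is the shadow of a member of $J^{12}$.
\end{enumerate}
By Lemma~\ref{lem:two}(b), both $G$ and the set of pumpable pairs are recursively enumerable.

Two facts follow by simultaneous induction on this definition. First, for every $n$, each pair in $G$ is the shadow of an $n$-high triple. Second,
\begin{equation}\label{eq:sound}
\text{if $(q,x,y)\in J^{12}$ and $(q,y)$ is pumpable, then $(q,x,y)\in J^1$.}
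\end{equation}
For~\eqref{eq:sound}, start from an $n$-run of $(q,x',y+n\delta)$, where $x'\ge n$ is congruent to $x$. Apply the pumping cycle $n$ times above it, with fixed $n$-runs for the other children, keeping the first counter high as in (O1). The second counter ends at $y$, and the first one is unchanged modulo $n$. The first fact is clear for (G1) and (G2), and for (G3) it follows from~\eqref{eq:sound}.

For a finite set $S$ of pumpable pairs, let $X_S$ consist of $E^h$ and the members of $J^{12}$ with shadow in $S$. Then $X_S\subseteq J^1$. We claim that $(q,x,y)\in J^1$ if and only if, for some such $S$,
\begin{equation}\label{eq:cert}
\text{for every $m$ there is an $X_S$-outline with root $(q,x',y)$, where $x'\equiv x\ (\mathrm{mod}\ m)$.}
\end{equation}
This proves the lemma. Indeed, $E$ and $X_S$ are effectively semilinear. So the $X_S$-outlines with root shadow $(q,y)$ correspond to the accepting runs of a weighted BVASS, which generates the leaf labels by unary rules, uses the second coordinate as its counter, and uses the first as the weight. Hence~\eqref{eq:cert} is semi-decidable by Lemma~\ref{lem:residue}.

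The ``if'' part of the claim is (O1). For the converse, put $k=y+(|Q|+2)W$, and let $S$ contain all pumpable pairs with second entry at most $k$. Fix $m$, and take an $E_n$-outline as in (O2) for a large $n$. The \emph{level} of a node is its second coordinate. Call a node \emph{steep} if its subtree contains a marked leaf outside $E^h$.

Let $n_1$ be large in the sense of Lemma~\ref{lem:two}(c). As $n$ is large, we may assume that $m$ and $n_1$ divide $n$, and that all marked leaves outside $E^h$ have level above both $2k$ and $n_1$. Apply (O1) for $n_1$, raise the second counter, and use Lemma~\ref{lem:two}(c). This shows:
\begin{equation}\label{eq:steep}
\parbox{0.8\textwidth}{the label of every steep node becomes a member of $J^{12}$ after adding a suitable multiple of $m$ to its first coordinate.}
\end{equation}
We also use the following remark. If a path of $\rightsquigarrow$-steps rises by more than $|Q|W$ levels, then two of its record levels occur with the same state. So it contains a node with a pumpable shadow.

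Call an inner node or a marked leaf \emph{bad} if its shadow is not in $G$. By (G1) and (G2), bad nodes are steep, and each bad inner node has a bad child. By~\eqref{eq:steep} and (G3), no bad node has a pumpable shadow.

We show that no bad node has level at most $k$. Otherwise let $u$ be such a node with no other such node below it. Follow bad children from $u$ down to a leaf, whose level exceeds $2k$. All bad nodes strictly below $u$ have level above $k$. So a node on this path with level at most $2k-W$ has only one bad child. Hence the path consists of $\rightsquigarrow$-steps until its level first exceeds $2k-W$. By then it has risen by more than $|Q|W$, so some bad node has a pumpable shadow. This is a contradiction.

Now consider the path from the root to any marked leaf outside $E^h$. As long as its level is at most $k-W$, all children of its nodes have level at most $k$, so their shadows are usable. Thus the path contains a node with shadow in $S$. Cut the outline at the topmost steep nodes with shadow in $S$, mark them, and relabel them by~\eqref{eq:steep}. After recomputing the first coordinates above them, we have the outline required by~\eqref{eq:cert}.
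\end{proof}

\paragraph{No large counter.}
The last step shows that the phenomenon behind Theorem~\ref{thm:undec} cannot occur with only two counters in total.

\begin{lemma}\label{lem:nolarge}
The set $J$ is recursively enumerable.
\end{lemma}

\begin{proof}
We define inductively the \emph{certified} configurations in $Q\times\N^2$. Write $c\to c'$ if some rule produces $c$ from one child $c'$ and certified other children. A \emph{pump} of $(q,v)$ is a sequence $(q,v)\to^+(q,v+\delta)$ with $\delta\ge0$ and $\delta\ne0$. Its \emph{support} is the set of coordinates where $\delta$ is positive. A configuration is certified if
\begin{itemize}
\item it belongs to $E$, or
\item it has a $\to$-step to a certified configuration, or
\item it has a pump with support $I$ and belongs to $J^I$.
\end{itemize}
By Lemmas~\ref{lem:two} and~\ref{lem:onelarge}, the certified configurations are recursively enumerable. By induction they all belong to $J$. In the third case, $(q,v+n\delta)\in J_n$, and applying the pump $n$ times gives $(q,v)\in J_n$.

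Suppose, towards a contradiction, that some $c_0\in J$ is not certified. For each $k$, take a $k!$-run of $c_0$ with the fewest nodes. No configuration repeats on any of its branches. At any fixed depth the labels are bounded independently of $k$, once $k$ is big enough, and no jumps occur there. By K\"onig's lemma, a subsequence of these runs converges to a possibly infinite tree. In this tree all configurations are in $J$, each is obtained from its children by a rule, and none repeats on a branch.

Let $T$ consist of the nodes that are uncertified and have only uncertified ancestors. Every node of $T$ has a child in $T$. By Lemma~\ref{lem:approx}(c), no node of $T$ has a pump. A \emph{fork} is a node with at least two children in $T$. An edge of $T$ that does not leave a fork is a $\to$-step, and we call a path of such edges \emph{plain}.

It suffices to find a subtree of $T$ and a linear form $f(x,y)$ with positive coefficients such that $f$ increases by a bounded amount along all plain paths in this subtree. Indeed, walk down the subtree, choosing at each fork the child in $T$ with the least value of $f$. Up to an additive constant, each fork at least halves $f$. So $f$ is bounded on an infinite branch, and some configuration repeats on it.

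We will use the following consequence of the absence of pumps.
\begin{equation}\label{eq:flat}
\parbox{0.8\textwidth}{If the pair of the state and $y$ takes at most $N$ values on a plain path, then $x$ increases by at most $NW$ along it.}
\end{equation}
This holds because $x$ cannot increase between two occurrences of the same pair.

Define a finite graph on $Q$. For each rule, each position of a child, and each choice of minimal certified configurations for the other children, there is an edge from the state of the parent to the state of that child. It is labelled by the change of the value. The graph is finite by Dickson's lemma. Each $\to$-step changes the value by at most the label of some edge between the same states. By Lemma~\ref{lem:two}(a), every edge of $T$ connects states that are connected by an edge of the graph. So after passing to a subtree of $T$, we may assume that all states lie in one strongly connected component.

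\medskip\noindent\emph{Case 1: some closed walk in this component has a total label positive in both coordinates.}
Then there is $L$ such that every configuration with a state in the component and $x,y\ge L$ has a pump. So every node has $x<L$ or $y<L$. Only finitely many configurations have $x,y<L+W$, and none repeats on a branch. So we may pass to a subtree that avoids them.

If a node of this subtree has $y<L$, then each of its children in $T$ has $y<L+W$, hence $x\ge L+W$, hence $y<L$. By symmetry we may assume that $y<L$ throughout. By~\eqref{eq:flat}, the form $f=x+y$ works.

\medskip\noindent\emph{Case 2: there is no such closed walk.}
By strong connectivity, no non-negative combination of labels of cycles is then positive in both coordinates. By linear programming duality, some non-zero linear form $g$ with coefficients in $\N$ is non-positive on all cycles of the component. Let $\pi(q)$ be the maximum of $g$ over the total labels of paths that start in $q$ and stay in the component. Then $h(q,v)=g(v)+\pi(q)$ is an integer that never increases along plain paths.

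If both coefficients of $g$ are positive, take $f=g$. Otherwise we may assume by symmetry that $g=y$. While $h$ is constant, $y$ is determined by the state, so $x$ increases by at most $|Q|W$ by~\eqref{eq:flat}. A step that decreases $h$ increases $x$ by at most $W$. Thus, for $\lambda=(|Q|+1)W$, the quantity $x+\lambda h$ increases by at most $|Q|W$ along any plain path. So $f=x+\lambda y$ works.
\end{proof}

Lemmas~\ref{lem:approx}(a) and~\ref{lem:nolarge} make non-separability semi-decidable. This completes the proof of Theorem~\ref{thm:one}.

\section{Final remarks}\label{sec:final}

On words, regular separability of VASS is as hard as reachability and no harder~\cite{KM24}. On trees the two problems come apart, because a separator may choose a branch. We end with some consequences and with the questions that we leave open.

\paragraph{Determinism and size of separators.}
The languages $K_\V$ and $L_\V$ of Lemma~\ref{lem:product} are recognized by BVASS with one rule per letter. So regular separability is undecidable already for deterministic BVASS of dimensions $7$ and $1$. By Theorems~\ref{thm:undec} and~\ref{thm:bls}, there is also no computable bound on the size of a least separator of two separable BVASS languages.

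\paragraph{Weaker separators.}
For first-order definable separators, undecidability holds even if the second language is a fixed regular one. Let $L$ contain the trees in which every maximal chain of letters $\la$ has odd length. If $\M$ halts, then by Lemma~\ref{lem:short} the property ``some maximal chain of letters $\la$ has even length at most $2m$'' separates $L(\A_\M)$ from $L$. If $\M$ does not halt, then $L(\A_\M)$ contains trees in which all these chains are arbitrarily long. Lengthening each chain by one gives a tree in $L$, and a fixed first-order sentence cannot notice this.

\paragraph{Small dimensions.}
The problem is decidable for dimensions $(1,1)$ and undecidable for $(7,1)$. We have not tried to optimize the number $7$, and we do not know the status of $(2,1)$.

\paragraph{Complexity.}
Our procedures for Theorems~\ref{thm:modes}(b) and~\ref{thm:one} run two enumerations in parallel, and give no complexity bounds. In particular, we do not know how far the problem in dimension one lies from the \textsc{PSpace} bound known for words~\cite{CL19}.

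\end{document}
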